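\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\f}{\frac}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\h}{{\rm h}}
\newcommand{\xh}{x_{\rm h}}
\newcommand{\yh}{y_{\rm h}}
\newcommand{\uh}{u_{\rm h}}
\newcommand{\Bh}{B_{\rm h}}
\newcommand{\ah}{\alpha_{\rm h}}
\newcommand{\nh}{\nabla_{\rm h}}
\newcommand{\Dh}{\Delta_{\rm h}}
\newcommand{\Gh}{G_{\rm h}}
\newcommand{\LL}[2]{L^{#1}_{\rm h}L^{#2}_{\rm v}}

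\begin{document}

\title[Anisotropic MHD systems]{A short proof of the large time behavior of 3D incompressible MHD systems with horizontal dissipation or horizontal magnetic diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Y. Li determined the $L^p$ decay rates, $1\le p\le\infty$, and the leading asymptotic profiles of small solutions to the 3D incompressible MHD system when either the velocity or the magnetic field diffuses only horizontally. We give a short, self-contained proof that covers both cases. An interpolation inequality for the pressure, valid in $L^1$ and $L^\infty$, shows that the pressure gradient decays as fast as the convection term. The whole nonlinearity can then be treated as one forcing term in a heat equation, and the Duhamel integral need not be decomposed. The proof also removes the smallness assumption on the first moment of the data. For horizontal magnetic diffusion, it improves the exponent $\f98$ in the decay rate of the velocity to $\f76$.
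\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and the main results}

\subsection{Background and motivation}

The velocity $u$, magnetic field $B$ and total pressure $\Pi$ of an incompressible conducting fluid with anisotropic diffusion satisfy
\begin{equation}\label{MHD}
\begin{cases}
\p_tu-\Dh u-\nu\p_3^2u+u\cdot\nabla u-B\cdot\nabla B+\nabla\Pi=0,\\
\p_tB-\Dh B-\mu\p_3^2B+u\cdot\nabla B-B\cdot\nabla u=0,\\
\nabla\cdot u=\nabla\cdot B=0,\qquad (u,B)|_{t=0}=(u_0,B_0),
\end{cases}
\end{equation}
for $t>0$ and $x\in\R^3$. Here $\Dh=\p_1^2+\p_2^2$ and $\nu,\mu\in\{0,1\}$. The earlier work falls into two groups.

\begin{enumerate}[(i)]
\item $B=0$, $\nu=0$. Well-posedness of this anisotropic Navier--Stokes system is due to Chemin et al.\ \cite{CDGG} and Iftimie \cite{If}. Ji et al.\ \cite{JWY} proved decay in $L^2$, and Xu and Zhang \cite{XZ} discovered that $u_3$ decays faster than $(u_1,u_2)$. Fujii \cite{F} obtained the rates in every $L^p$ and the asymptotic profiles, adapting the method of Fujigaki and Miyakawa \cite{FM}. The half-space was treated by Fujii and Li \cite{FL}.

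\item $B\ne0$. Li \cite{L} extended Fujii's results to \eqref{MHD} with $(\nu,\mu)=(0,1)$ and with $(\nu,\mu)=(1,0)$. For the different problem of decay near a nonzero constant magnetic field, see \cite{LWZZ,LWZ}.
\end{enumerate}

The Helmholtz projection is unbounded on $L^1$ and $L^\infty$. The papers \cite{F,L} deal with this by computing the kernel of its composition with the semigroup and splitting the Duhamel integral according to decay rates. In \cite{L} this produces 22 terms for the first system and 26 for the second, and each system has its own bootstrap. Our purpose is to reach the same conclusions without these decompositions.

\subsection{The main results}

Write $v=(v_\h,v_3)$ for $v\in\R^3$, and let $\Gh(t,\xh)=(4\pi t)^{-1}e^{-|\xh|^2/4t}$. As in \cite{F,L}, we work in
\[
X^s=H^s(\R^3)\cap L^1\big(\R^2_{\xh};(W^{1,1}\cap W^{1,\infty})(\R_{x_3})\big).
\]
The first statement concerns horizontal dissipation and full magnetic diffusion. It contains \cite[Theorem 1.1]{L}.

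\begin{thm}\label{thm1}
Let $(\nu,\mu)=(0,1)$ and let $s\ge5$ be an integer. There are $\eps_0,C>0$, depending only on $s$, with the following property. Suppose that $u_0,B_0\in X^s$ are divergence free and
\[
\eps:=\|(u_0,B_0)\|_{X^s}\le\eps_0,\qquad D:=\eps+\||x|B_0\|_{L^1}<\infty .
\]
\begin{enumerate}[(1)]
\item System \eqref{MHD} has a unique solution $(u,B)\in C([0,\infty);X^s)$. For $t>0$, $1\le p\le\infty$ and multi-indices $\alpha=(\ah,\alpha_3)$ with $|\alpha|\le1$,
\begin{align}
\|\nabla^\alpha\uh(t)\|_{L^p}&\le C\eps\,t^{-(1-\f1p)-\f{|\ah|}2},\label{a1}\\
\|\nh^{\ah}u_3(t)\|_{L^p}&\le C\eps\,t^{-\f32(1-\f1p)-\f{|\ah|}2},\label{a2}\\
\|\nabla^\alpha B(t)\|_{L^p}&\le CD\,t^{-\f32(1-\f1p)-\f{1+|\alpha|}2}.\label{a3}
\end{align}
\item Put
\[
m(x_3)=\int_{\R^2}u_{0,\h}(\yh,x_3)\,d\yh-\int_0^\infty\!\!\int_{\R^2}\p_3(u_3\uh-B_3\Bh)(\tau,\yh,x_3)\,d\yh d\tau .
\]
Then, as $t\to\infty$,
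\begin{align}
t^{1-\f1p}\|\uh(t)-\Gh(t)m\|_{L^p}&\to0\qquad(1\le p\le\infty),\label{a4}\\
t^{\f32(1-\f1p)}\Big\|u_3(t)-\Gh(t)\int_{\R^2}u_{0,3}\,d\yh\Big\|_{L^p}&\to0\qquad(1\le p<\infty).\label{a5}
\end{align}
\end{enumerate}
\end{thm}

The second statement concerns full dissipation and horizontal magnetic diffusion. It contains the second theorem of \cite{L}.

\begin{thm}\label{thm2}
Let $(\nu,\mu)=(1,0)$ and let $s\ge5$ be an integer. There are $\eps_0,C>0$, depending only on $s$, with the following property. Suppose that $u_0,B_0\in X^s$ are divergence free and
\[
\eps:=\|(u_0,B_0)\|_{X^s}\le\eps_0,\qquad D:=\eps+\||x|u_0\|_{L^1}+\|\nh u_0\|_{L^1}<\infty .
\]
\begin{enumerate}[(1)]
\item System \eqref{MHD} has a unique solution $(u,B)\in C([0,\infty);X^s)$. For $t>0$, $1\le p\le\infty$ and $|\alpha|\le1$, the bounds \eqref{a1}--\eqref{a2} hold with $B$ in place of $u$, and
\begin{equation}\label{b3}
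\|\nabla^\alpha u(t)\|_{L^p}\le CD\,(1+t)^{-\f76(1-\f1p)-\f{1+|\alpha|}2}\log(2+t).
\end{equation}
\item The limits \eqref{a4}--\eqref{a5} hold with $B,B_0$ in place of $u,u_0$ and with
\[
m(x_3)=\int_{\R^2}B_{0,\h}(\yh,x_3)\,d\yh-\int_0^\infty\!\!\int_{\R^2}\p_3(u_3\Bh-B_3\uh)(\tau,\yh,x_3)\,d\yh d\tau .
\]
\end{enumerate}
\end{thm}

\begin{rem}
\begin{enumerate}[(1)]
\item In \cite{L} the quantity $D$ is assumed small, and \eqref{b3} is proved with $\f98$ in place of $\f76$. The value $\f76$ appears in \cite[Section 6]{L} as a limiting exponent that is not reached there.
\item We have kept the form of \eqref{a5} used in \cite{L}. The subtracted term is in fact zero, by Lemma \ref{div} below.
\end{enumerate}
\end{rem}

The proof has three steps.
\begin{itemize}
\item We bound $\nabla\Pi$ by the geometric mean of the norms of $u\otimes u-B\otimes B$ and $\Delta\Pi$. This is the main new ingredient. Both quantities are local expressions in $(u,B)$, so H\"older's inequality suffices to estimate them.
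\item We run one bootstrap, valid for all $\nu,\mu$, that uses only the horizontal diffusion. Its unknown is the size of the nonlinearity. Since the nonlinearity is quadratic, the energy estimate already makes this quantity finite and continuous, and controls it for $t\le1$.
\item The faster decay of the fully diffusive field is then read off from its linear heat equation.
\end{itemize}

Several tools are borrowed. The use of $\p_3v_3=-\nh\cdot v_\h$ to gain decay comes from \cite{XZ}, in the $L^p$ form of \cite{F}. Interpolation against the $H^5$ bound to recover a lost derivative is taken from \cite{F,L}. The formula $(-\Delta)^{-1}=\int_0^\infty e^{\sigma\Delta}d\sigma$ and the dominated convergence argument for the profile are used in \cite{FM,F,L}. The pressure inequality is a variant of the classical Landau--Kolmogorov inequality $\|\nabla g\|^2\le C\|g\|\|\Delta g\|$; see \cite{D}.

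Section \ref{lin} contains the linear estimates and Section \ref{non} proves both theorems. Section \ref{con} collects some remarks, and the Appendix proves global well-posedness in $H^s$.

\medskip
\noindent{\bf Notations.} We write $a\ls b$ for $a\le Cb$, where $C$ depends only on $s$ (and on $\delta$ in Lemma \ref{heat}). We set $\nh=(\p_1,\p_2)$ and $\LL pq=L^p(\R^2_{\xh};L^q(\R_{x_3}))$. For a matrix field, $(\nabla\cdot M)_i=\sum_j\p_jM_{ij}$. The Helmholtz projection is $\PP$, and as usual the pressure in \eqref{MHD} is the one determined by $\PP$. Throughout, $(E,\gamma)$ ranges over the three pairs
\begin{equation}\label{pairs}
(L^1,0),\qquad(\LL1\infty,0),\qquad(L^\infty,1).
\end{equation}
Each $E$ is translation invariant, so $\|K*g\|_E\le\|K\|_{L^1}\|g\|_E$. Also $\|fg\|_E\le\|f\|_{L^\infty}\|g\|_E$.

\section{Linear estimates}\label{lin}

\subsection{Preliminary lemmas}

We begin with the inequality that replaces the kernel computations.

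\begin{lemm}\label{pres}
Let $M\in H^3(\R^3)$ be a matrix field, $Q=\sum_{i,j}\p_i\p_jM_{ij}$ and $\Pi=(-\Delta)^{-1}Q\in H^3$. Whenever the norms on the right are finite,
\begin{equation}\label{P}
\|\nabla\Pi\|_E\ls\|M\|_E^{\f12}\|Q\|_E^{\f12},\qquad
\|\nabla^2\Pi\|_E\ls\|\nabla\Pi\|_E^{\f12}\|\nabla Q\|_E^{\f12}.
\end{equation}
If $M,Q\in L^1$, then $\int_{\R^2}\nh\Pi\,d\xh=0$ for a.e.\ $x_3$.
\end{lemm}

\begin{proof}
We have $\p_\sigma e^{\sigma\Delta}\Pi=-e^{\sigma\Delta}Q$, and $\nabla e^{\sigma\Delta}\Pi\to0$ in $L^2$ as $\sigma\to\infty$. Hence
\begin{equation}\label{rep}
\nabla\Pi=\int_0^\infty\nabla e^{\sigma\Delta}Q\,d\sigma .
\end{equation}
For $\sigma>\rho$ we move the two derivatives in $Q$ onto the heat kernel, and obtain
\[
\|\nabla\Pi\|_E\ls\int_0^\rho\sigma^{-\f12}\|Q\|_E\,d\sigma+\int_\rho^\infty\sigma^{-\f32}\|M\|_E\,d\sigma
=2\rho^{\f12}\|Q\|_E+2\rho^{-\f12}\|M\|_E .
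\]
Optimizing in $\rho$ gives the first inequality. The second is the first applied to the matrix $-(\p_k\Pi)\,{\rm Id}$, for which $Q$ and $\Pi$ become $\p_kQ$ and $\p_k\Pi$. If $M,Q\in L^1$, then \eqref{rep} converges absolutely in $L^1$, and each $\nh e^{\sigma\Delta}Q$ has zero integral in $\xh$.
\end{proof}

\begin{lemm}\label{div}
Let $g\in L^1(\R^3)$ be divergence free. Then $\int_{\R^3}g\,dx=0$, and $\int_{\R^2}g_3\,d\xh=0$ for a.e.\ $x_3$. If also $\nh g\in L^1$, then
\begin{equation}\label{vert}
\|g_3\|_{\LL p\infty}\le\|\nh\cdot g_\h\|_{\LL p1}\qquad(p=1,\infty).
\end{equation}
\end{lemm}

\begin{proof}
For each unit vector $e$ we have $e\cdot\widehat g(re)=0$ for $r\neq0$, and for $r=0$ by continuity. Thus $\widehat g(0)=0$ and $\widehat g_3(0,0,r)\equiv0$, which are the first two claims. For \eqref{vert}, integrate $\p_3g_3=-\nh\cdot g_\h$ in $x_3$.
\end{proof}

\subsection{Decay estimates for the forced heat equations}

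Let $S(t)=e^{t(\Dh+\kappa\p_3^2)}$ with $\kappa\in\{0,1\}$. Both $e^{t\Dh}$ and $e^{t\kappa\p_3^2}$ are contractions on every $\LL pq$. By Young's inequality in $\xh$, for $k\ge0$ and $q=1,\infty$,
\begin{equation}\label{S}
\|\nh^kS(t)g\|_E\ls t^{-\f k2}\|g\|_E,\qquad
\|\nh^kS(t)g\|_{\LL\infty q}\ls t^{-1-\f k2}\|g\|_{\LL1q}.
\end{equation}

\begin{lemm}\label{heat}
Let $\delta>0$ and $v(t)=S(t)v_0+\int_0^tS(t-\tau)f(\tau)\,d\tau$. Assume that for all three pairs \eqref{pairs},
\[
\|v_0\|_{L^1}+\|v_0\|_{\LL1\infty}\ls A,\qquad\|f(t)\|_E\ls A(1+t)^{-\gamma-1-\delta}\quad(0\le t\le T).
\]
Then the following hold for $0<t\le T$ and $k=0,1$.
\begin{enumerate}[(1)]
\item $\|\nh^kv(t)\|_E\ls At^{-\gamma-\f k2}$.
\item If $\delta=\f12$ and $v$ is divergence free, then $\|\nh^kv_3(t)\|_{L^\infty}\ls At^{-\f32-\f k2}$.
\item If $\kappa=0$ and $T=\infty$, then for $1\le p\le\infty$,
\[
\lim_{t\to\infty}t^{1-\f1p}\|v(t)-\Gh(t)\bar v\|_{L^p}=0,\qquad
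\bar v(x_3):=\int_{\R^2}v_0\,d\yh+\int_0^\infty\!\!\int_{\R^2}f\,d\yh d\tau .
\]
\end{enumerate}
\end{lemm}

\begin{proof}
Since $f$ is integrable in time, $\|v(t)\|_{L^1}+\|v(t)\|_{\LL1\infty}\ls A$. Restart at time $t/2$:
\[
v(t)=S(t/2)v(t/2)+R(t),\qquad R(t)=\int_{t/2}^tS(t-\tau)f(\tau)\,d\tau .
\]
By the first bound in \eqref{S},
\begin{equation}\label{R}
\|\nh^kR(t)\|_E\ls At^{1-\f k2}(1+t)^{-\gamma-1-\delta}\le At^{-\f k2}(1+t)^{-\gamma-\delta}.
\end{equation}
Applying \eqref{S} to $S(t/2)v(t/2)$ now gives (1). Part (2) follows from \eqref{R} and \eqref{vert}, because
\[
\|\nh^kS(t/2)v_3(t/2)\|_{L^\infty}\ls\|\nh^{k+1}S(t/2)v_\h(t/2)\|_{\LL\infty1}\ls t^{-\f32-\f k2}\|v(t/2)\|_{L^1}.
\]

For (3), interpolation in \eqref{R} gives $t^{1-1/p}\|R(t)\|_{L^p}\to0$. By Minkowski's inequality and scaling,
\begin{multline*}
t^{1-\f1p}\|v(t)-R(t)-\Gh(t)\bar v\|_{L^p}
\le\int_{\R^2}\omega_t(0,\yh)\|v_0(\yh,\cdot)\|_{L^p(\R)}\,d\yh\\
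+\int_0^\infty\!\!\int_{\R^2}\omega_t(\tau,\yh)\|f(\tau,\yh,\cdot)\|_{L^p(\R)}\,d\yh d\tau,
\end{multline*}
where
\[
\omega_t(\tau,\yh)=\big\|\mathbf 1_{\{\tau<t/2\}}\Gh(1-\tau/t,\,\cdot-\yh/\sqrt t)-\Gh(1,\cdot)\big\|_{L^p(\R^2)} .
\]
The functions $\omega_t$ are uniformly bounded and tend to zero pointwise as $t\to\infty$. Since $v_0\in\LL1p$ and $f\in L^1(0,\infty;\LL1p)$, dominated convergence applies.
\end{proof}

The next lemma is the only one that uses vertical diffusion.

\begin{lemm}\label{full}
Let $z(t)=e^{t\Delta}z_0+\int_0^te^{(t-\tau)\Delta}f(\tau)\,d\tau$. Assume that $z_0$ is divergence free, $(1+|x|)z_0\in L^1$, and $f=\PP\nabla\cdot H$ with $H\in C([0,\infty);L^1\cap H^3)$. Then for $t>0$, $k=0,1$ and $1\le p\le\infty$,
\begin{align}
\|z(t)\|_{L^1}&\ls t^{-\f12}\||x|z_0\|_{L^1}+\int_0^t(t-\tau)^{-\f12}\|H(\tau)\|_{L^1}\,d\tau,\label{z1}\\
\|\nabla^kz(t)\|_{L^p}&\ls t^{-\f32(1-\f1p)-\f k2}\|z(t/2)\|_{L^1}+\int_{t/2}^t\|\nabla^ke^{(t-\tau)\Delta}f(\tau)\|_{L^p}\,d\tau.\label{z2}
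\end{align}
\end{lemm}

\begin{proof}
The 3D heat kernel $G$ satisfies $\|G(t,\cdot-y)-G(t,\cdot)\|_{L^1}\ls t^{-1/2}|y|$. As $z_0$ has mean zero, this gives $\|e^{t\Delta}z_0\|_{L^1}\ls t^{-1/2}\||x|z_0\|_{L^1}$. In the notation of Lemma \ref{pres}, $\PP\nabla\cdot M=\nabla\cdot M+\nabla\Pi$. Taking $M=e^{\sigma\Delta}H$ in \eqref{P} yields $\|e^{\sigma\Delta}f\|_{L^1}\ls\sigma^{-1/2}\|H\|_{L^1}$, and \eqref{z1} follows. To get \eqref{z2}, restart at time $t/2$.
\end{proof}

\section{Large time behavior of the MHD systems}\label{non}

\subsection{Reformulation of the equations}

Let $\nu,\mu\in\{0,1\}$ be arbitrary, and write $U=(u,B)$ and $U_3=(u_3,B_3)$. Let $s\geq5$, and let $\eps=\|U(0)\|_{X^s}\in(0,1]$ be small. Proposition \ref{gwp} provides a unique solution $U\in C([0,\infty);H^s)$, with $\|U(t)\|_{H^s}\ls\eps$. It satisfies
\begin{equation}\label{duh}
U(t)=S(t)U(0)+\int_0^tS(t-\tau)F(\tau)\,d\tau,
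\end{equation}
where $S$ acts with $\kappa=\nu$ on $u$ and with $\kappa=\mu$ on $B$. The forcing $F=(F^u,F^B)$ consists of the divergence-free fields
\begin{equation}\label{F}
\begin{aligned}
F^u&=-\PP\nabla\cdot M=-\nabla\cdot M-\nabla\Pi,&\qquad M&=u\otimes u-B\otimes B,\\
F^B&=\PP\nabla\cdot H=\nabla\cdot H,&H&=u\otimes B-B\otimes u.
\end{aligned}
\end{equation}
Here $\Pi$ and $Q$ are associated with $M$ as in Lemma \ref{pres}. By incompressibility,
\begin{equation}\label{Q}
Q=\sum_{i,j}(\p_iu_j\,\p_ju_i-\p_iB_j\,\p_jB_i).
\end{equation}

Multiplication is continuous from $H^5\times H^5$ to $W^{5,1}\cap H^5$. By \eqref{P}, applied to the derivatives of $M$, the linear map $M\mapsto\nabla\Pi$ is bounded from $W^{5,1}\cap H^5$ to $W^{2,1}\cap H^4$. Therefore
\begin{equation}\label{rough}
F\in C([0,\infty);W^{2,1}\cap H^4),\qquad\|F(t)\|_{W^{2,1}\cap H^4}\ls\eps^2 .
\end{equation}
Since $W^{1,1}\hookrightarrow\LL1\infty$ and $H^2\hookrightarrow L^\infty$, this norm dominates $\|F\|_E+\|\p_3F\|_E$ for each $E$.

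It follows that $U\in C([0,\infty);X^s)$. Indeed, the integral in \eqref{duh} is continuous with values in $W^{2,1}$. Moreover, $U(0)$ and $\p_3U(0)$ are continuous and vanish at infinity. So they belong to $L^1(\R^2;(L^1\cap C_0)(\R))$, where translations, and hence $S(t)$, are strongly continuous.

\subsection{Decay estimates for the nonlinear term}

\begin{prop}\label{key}
If $\eps$ is small enough, then for all $t\ge0$ and all three pairs \eqref{pairs},
\[
\|F(t)\|_E\ls\eps^2(1+t)^{-\gamma-\f32},\qquad\|\p_3F(t)\|_E\ls\eps^2(1+t)^{-\gamma-\f{21}{20}} .
\]
\end{prop}

\begin{proof}
Define
\[
N(T)=\sup_{0\le t\le T}\ \max_{(E,\gamma)}\Big\{(1+t)^{\gamma+\f32}\|F(t)\|_E+(1+t)^{\gamma+\f{21}{20}}\|\p_3F(t)\|_E\Big\}.
\]
By \eqref{rough}, $N$ is finite and continuous, and $N(1)\ls\eps^2$. Fix $T\ge1$ and put $A=\eps+N(T)$. We shall show that $N(T)\ls A^2$.

\smallskip
\emph{Step 1: the solution.} Apply Lemma \ref{heat} to $u,B$ with $\delta=\f12$, and to $\p_3u,\p_3B$ with $\delta=\f1{20}$. For $0<t\le T$ and $k=0,1$, this gives
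\begin{equation}\label{U}
\|\nh^kU\|_E+\|\nh^k\p_3U\|_E\ls At^{-\gamma-\f k2},\qquad\|\nh^kU_3\|_{L^\infty}\ls At^{-\f32-\f k2}.
\end{equation}
From now on let $1\le t\le T$, so that $\|\nabla U\|_E\ls At^{-\gamma}$. By interpolation between $L^1$ and $L^\infty$, and by \eqref{vert},
\[
\|\nabla U\|_{L^2}\ls At^{-\f12},\qquad\|U_3\|_{L^2}\ls At^{-\f34},\qquad\|U_3\|_{\LL1\infty}\ls At^{-\f12}.
\]
As $\|U\|_{H^5}\ls A$, the Gagliardo--Nirenberg inequalities give
\[
\|\nabla^2U\|_{L^2}\ls\|\nabla U\|_{L^2}^{\f34}\|U\|_{H^5}^{\f14}\ls At^{-\f38},\qquad
\|\nabla^2U\|_{L^\infty}\ls\|\nabla U\|_{L^\infty}^{\f35}\|U\|_{H^5}^{\f25}\ls At^{-\f35}.
\]

\smallskip
\emph{Step 2: the convection terms.} Let $v,w\in\{u,B\}$ and write $v\cdot\nabla w=v_\h\cdot\nh w+v_3\p_3w$. Since $|\p_3U_3|\ls|\nh U|$,
\begin{align}
\|v\cdot\nabla w\|_E&\ls\|U\|_{L^\infty}\|\nh U\|_E+\|U_3\|_{L^\infty}\|\nabla U\|_E\ls A^2t^{-\gamma-\f32},\label{conv}\\
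\|\p_3(v\cdot\nabla w)\|_E&\ls\|\nabla U\|_{L^\infty}\|\nh U\|_E+\|U\|_{L^\infty}\|\nh\p_3U\|_E+\|v_3\p_3^2w\|_E.\notag
\end{align}
The first two terms in the last line are $\ls A^2t^{-\gamma-3/2}$. The third is $\ls A^2t^{-\gamma-11/10}$, because
\begin{align*}
\|v_3\p_3^2w\|_{L^1}&\le\|U_3\|_{L^2}\|\nabla^2U\|_{L^2}\ls A^2t^{-\f98},\\
\|v_3\p_3^2w\|_{\LL1\infty}&\le\|U_3\|_{\LL1\infty}\|\nabla^2U\|_{L^\infty}\ls A^2t^{-\f{11}{10}},\\
\|v_3\p_3^2w\|_{L^\infty}&\le\|U_3\|_{L^\infty}\|\nabla^2U\|_{L^\infty}\ls A^2t^{-\f{21}{10}}.
\end{align*}

\smallskip
\emph{Step 3: the pressure.} In \eqref{Q}, the terms in which exactly one of $i,j$ equals $3$ are $\ls|\nh U_3||\nabla U|$. All the others are $\ls|\nh U|^2$. Hence
\begin{align*}
\|M\|_E&\ls\|U\|_{L^\infty}\|U\|_E\ls A^2t^{-\gamma-1},\\
\|Q\|_E&\ls\|\nh U_3\|_{L^\infty}\|\nabla U\|_E+\|\nh U\|_{L^\infty}\|\nh U\|_E\ls A^2t^{-\gamma-2},\\
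\|\nabla Q\|_E&\ls\|\nabla^2U\|_{L^\infty}\|\nabla U\|_E\ls A^2t^{-\gamma-\f35}.
\end{align*}
The two inequalities \eqref{P} now give, in turn,
\[
\|\nabla\Pi\|_E\ls A^2t^{-\gamma-\f32},\qquad\|\nabla^2\Pi\|_E\ls A^2t^{-\gamma-\f12(\f32+\f35)}=A^2t^{-\gamma-\f{21}{20}}.
\]

\smallskip
Steps 2 and 3 show that $N(T)\le C_1(\eps+N(T))^2$ for all $T\ge1$. Take $\eps$ so small that $N(1)<\eps$ and $4C_1\eps<1$. Then the continuous function $N$ never takes the value $\eps$. So $N(T)<\eps$, and hence $N(T)\le4C_1\eps^2$, for all $T$.
\end{proof}

\begin{cor}\label{cor}
Let $\eps$ be as in Proposition \ref{key}.
\begin{enumerate}[(1)]
\item For $t>0$, $1\le p\le\infty$ and $|\alpha|\le1$,
\begin{equation}\label{Up}
\|\nabla^\alpha U(t)\|_{L^p}\ls\eps t^{-(1-\f1p)-\f{|\ah|}2},\qquad
\|\nh^{\ah}U_3(t)\|_{L^p}\ls\eps t^{-\f32(1-\f1p)-\f{|\ah|}2}.
\end{equation}
Moreover, $\|U(t)\|_{W^{1,\infty}}\ls\eps(1+t)^{-1}$.
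\item If $w\in\{u,B\}$ has no vertical diffusion, then \eqref{a4}--\eqref{a5} hold for $w$, with
\begin{equation}\label{m}
m=\int_{\R^2}w_{0,\h}\,d\yh+\int_0^\infty\!\!\int_{\R^2}F^w_\h\,d\yh d\tau .
\end{equation}
\item If $z\in\{u,B\}$ has full diffusion and $|x|z_0\in L^1$, then
\[
\|z(t)\|_{L^1}\ls(\eps+\||x|z_0\|_{L^1})\,t^{-\f12}\log(2+t)\qquad(t>0).
\]
\end{enumerate}
\end{cor}

\begin{proof}
(1) The bounds \eqref{U} now hold for all $t>0$ with $A=2\eps$. Interpolate between $L^1$ and $L^\infty$. For the last claim, use the $H^5$ bound when $t\le1$.

(2) Lemma \ref{heat}(3) applies to $w$, and its horizontal part is \eqref{a4}. By Lemma \ref{div}, both $w_{0,3}$ and $F^w_3$ have zero integral in $\xh$. So the vertical part with $p=1$ says that $\|w_3(t)\|_{L^1}\to0$. Interpolating with $\|w_3(t)\|_{L^\infty}\ls\eps t^{-3/2}$ gives \eqref{a5}.

(3) By (1), $\|M\|_{L^1}+\|H\|_{L^1}\ls\|U\|_{L^\infty}\|U\|_{L^1}\ls\eps^2(1+t)^{-1}$. Insert this in \eqref{z1}.
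\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

Existence and uniqueness were shown above, and \eqref{a1}, \eqref{a2}, \eqref{a5} are contained in Corollary \ref{cor}. By \eqref{F},
\[
F^u_\h=-\p_3(u_3\uh-B_3\Bh)-\nh\cdot(\uh\otimes\uh-\Bh\otimes\Bh)-\nh\Pi .
\]
The last two terms have zero integral in $\xh$, the pressure by Lemma \ref{pres}. So \eqref{m} is the function $m$ of the theorem, and \eqref{a4} follows. The contributions of $u_3\uh$ and $B_3\Bh$ to $m$ also converge separately, since each $\p_3(v_3w_\h)$ with $v,w\in\{u,B\}$ obeys the bound \eqref{conv}.

It remains to prove \eqref{a3}. For $t\le1$ it follows from \eqref{Up}. By Corollary \ref{cor},
\[
\|H(\tau)\|_{L^1}\ls\|u(\tau)\|_{L^\infty}\|B(\tau)\|_{L^1}\ls D(1+\tau)^{-1}\tau^{-\f12}\log(2+\tau).
\]
The right side is integrable on $(0,\infty)$ and is $\ls D\tau^{-1}$. Thus \eqref{z1} gives $\|B(t)\|_{L^1}\ls Dt^{-1/2}$.

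Put $a=\f32(1-\f1p)+\f12\le2$. For $k=0,1$, Corollary \ref{cor}(1) gives
\[
\|\nabla^ke^{(t-\tau)\Delta}\nabla\cdot H(\tau)\|_{L^p}\ls(t-\tau)^{-\f12}\|H(\tau)\|_{W^{1,p}}\ls(t-\tau)^{-\f12}(1+\tau)^{-1}\|B(\tau)\|_{W^{1,p}} .
\]
Hence, by \eqref{z2},
\begin{equation}\label{it}
\|\nabla^kB(t)\|_{L^p}\ls Dt^{-a-\f k2}+t^{-\f12}\sup_{t/2\le\tau\le t}\|B(\tau)\|_{W^{1,p}}\qquad(t\ge1).
\end{equation}
Consider the bound $\|B(t)\|_{W^{1,p}}\ls Dt^{-\theta}$ for $t\ge\f12$. It holds with $\theta=0$ by \eqref{Up}, and \eqref{it} improves $\theta$ to $\min\{a,\theta+\f12\}$. After at most four steps we have $\theta=a$, which is \eqref{a3} for $\alpha=0$. One more use of \eqref{it}, with $k=1$, gives \eqref{a3} for $|\alpha|=1$. \qed

\subsection{Proof of Theorem \ref{thm2}}

The field $F^B_\h$ equals $-\p_3(u_3\Bh-B_3\uh)$ plus a horizontal divergence. So all the claims about $B$ follow from Corollary \ref{cor}. By interpolation, it suffices to prove \eqref{b3} for $p=1$ and $p=\infty$.

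For $t\le2$ we have $\|u(t)\|_{W^{1,\infty}}\ls\eps$, while \eqref{duh} and \eqref{rough} give $\|u(t)\|_{W^{1,1}}\ls\|u_0\|_{W^{1,1}}+\eps^2\ls D$.

For $t\ge2$ we use \eqref{z2} with $k=|\alpha|$. By Corollary \ref{cor}(3), its first term is
\[
\ls Dt^{-\f32(1-\f1p)-\f{1+k}2}\log(2+t).
\]
For $\tau\in[t/2,t]$, Proposition \ref{key} and interpolation give
\[
\|F(\tau)\|_{L^1}\ls\eps^2t^{-\f32},\qquad\|F(\tau)\|_{L^3}+\|F(\tau)\|_{L^\infty}\ls\eps^2t^{-\f{13}6}.
\]
If $p=1$, the integral in \eqref{z2} is therefore $\ls\eps^2t^{-(1+k)/2}$. If $p=\infty$, we use the $L^\infty$ bound when $\sigma=t-\tau\le1$ and the $L^3$ bound when $\sigma>1$. The integral is then
\[
\ls\eps^2t^{-\f{13}6}\int_0^{t/2}\sigma^{-\f k2}(1+\sigma)^{-\f12}\,d\sigma\ls\eps^2t^{-\f76-\f{1+k}2}\log(2+t).
\]
This proves \eqref{b3}. \qed

\section{Conclusion and remarks}\label{con}

Both theorems rest on Proposition \ref{key}, which does not depend on which field diffuses vertically. We add two remarks on the scope of the argument.

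\begin{itemize}
\item Corollary \ref{cor} also covers $\nu=\mu=0$, where it gives the rates and profiles of both fields. With $B=0$ it reproves \cite[Theorem 1.1]{F}.
\item Under the further assumptions that $s\ge9$ and that the horizontally diffusive field has a horizontal first moment, \cite{L} also derives higher order expansions. These are separate statements, and we neither use nor reprove them.
\end{itemize}

\section{Appendix: global well-posedness}

We include the standard energy argument; compare \cite{CDGG,L} and, for the approximation procedure, \cite[Chapter 3]{MB}. Here $\|U\|_{H^s}^2=\sum_{|\alpha|\le s}\|\nabla^\alpha U\|_{L^2}^2$.

\begin{prop}\label{gwp}
Let $s\ge3$ be an integer and $\nu,\mu\in\{0,1\}$. If $u_0,B_0$ are divergence free and small enough in $H^s$, then \eqref{MHD} has a unique solution $U=(u,B)\in C([0,\infty);H^s)$, and $\|U(t)\|_{H^s}\le\|U(0)\|_{H^s}$.
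\end{prop}

\begin{proof}
Write the system as $\p_tU-\mathcal LU+\PP\mathcal T_UU=0$, where $\mathcal L$ is the diffusion operator and
\[
\mathcal T_U(v,w)=(u\cdot\nabla v-B\cdot\nabla w,\ u\cdot\nabla w-B\cdot\nabla v).
\]
The operator $\mathcal T_U$ is skew-symmetric in $L^2$. With $U_j=(u_j,B_j)$, the Leibniz rule therefore gives, for smooth solutions,
\[
\f12\f d{dt}\|U\|_{H^s}^2+\|\nh U\|_{H^s}^2\le C\sum_{|\alpha|\le s}\,\sum_{0\ne\beta\le\alpha}\,\sum_{j=1}^3\int|\nabla^\beta U_j|\,|\p_j\nabla^{\alpha-\beta}U|\,|\nabla^\alpha U|\,dx .
\]
All three factors have order at most $s$, and one of them contains a horizontal derivative. This is clear if $j\le2$ or $\beta_\h\ne0$. Otherwise use $\p_3U_3=-(\nh\cdot\uh,\nh\cdot\Bh)$ in the first factor. Call this factor $g_1$ and the others $g_2,g_3$. The Sobolev inequality in $x_3$ gives
\[
\|g_1\|_{\LL2\infty}\ls\|g_1\|_{H^1}\ls\|\nh U\|_{H^s}.
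\]
Minkowski's inequality and Ladyzhenskaya's inequality in $\xh$ give
\[
\|g_i\|_{\LL42}^2\ls\|g_i\|_{L^2}\|\nh g_i\|_{L^2}\ls\|U\|_{H^s}\|\nh U\|_{H^s}\qquad(i=2,3).
\]
By H\"older's inequality, each integral is $\ls\|U\|_{H^s}\|\nh U\|_{H^s}^2$. So $\|U(t)\|_{H^s}$ is nonincreasing if it is initially small.

The same computation applies to the Friedrichs approximations $U^n$, in which the data and the nonlinearity are projected onto frequencies $|\xi|\le n$. They are thus global, with $\|U^n(t)\|_{H^s}\le\|U(0)\|_{H^s}$. For $n'>n$, skew-symmetry and the embedding $H^s\hookrightarrow W^{1,\infty}$ give
\[
\f d{dt}\|U^n-U^{n'}\|_{L^2}^2\le C\big(\|U^n-U^{n'}\|_{L^2}^2+n^{-2}\big).
\]
Hence $U^n$ converges in $C([0,T];H^{s-1})$, for every $T$, to a solution with the stated bound. The same difference estimate, without $n^{-2}$, gives uniqueness.

Finally, let $|\alpha|=s$ and $W=\nabla^\alpha U$. By the Leibniz rule and Sobolev embedding, $g:=\p_tW-\mathcal LW+\PP\mathcal T_UW$ lies in $L^\infty(0,T;L^2)$. The spatial mollifications $W_\eta\in C([0,T];L^2)$ solve the same equation with right sides $g_\eta$. Friedrichs' lemma states that the commutator of a mollifier with a first order operator with Lipschitz coefficients is uniformly bounded on $L^2$ and tends strongly to zero. Thus $g_\eta\to g$ in $L^1(0,T;L^2)$. By skew-symmetry,
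\[
\sup_{[0,T]}\|W_\eta-W_{\eta'}\|_{L^2}\le\|(W_\eta-W_{\eta'})(0)\|_{L^2}+\|g_\eta-g_{\eta'}\|_{L^1(0,T;L^2)}\to0
\]
as $\eta,\eta'\to0$. Therefore $U\in C([0,\infty);H^s)$.
\end{proof}

\end{document}
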